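\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,amsmath}
\usepackage{hyperref}

\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Syl}{{\operatorname{Syl}}}
\let\vhi=\varphi

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{property}{Property $(*)$}

\begin{document}

\title[Decomposition numbers and Sylow normalisers]{Decomposition numbers and Sylow normalisers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p>3$, and under a hypothesis on composition factors, Malle and
Rizo showed that a finite group has $p$-nilpotent Sylow $p$-normalisers exactly
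when the trivial Brauer character occurs in the reduction of every height zero
character of its principal $p$-block. For $p$-solvable groups they proved this
for all primes. We give a short direct proof of their theorem, based on summing
characters over the $p$-regular elements. The passage from decomposition numbers
to the Sylow normaliser no longer uses the classification of finite simple
groups.
\end{abstract}


\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$, and write $G^\circ$ for the set of
$p$-regular elements of $G$. For an ordinary character $\chi$ of $G$, the
\emph{decomposition number} $d_{\chi\vhi}$ is the multiplicity of the irreducible
Brauer character $\vhi\in\IBr(G)$ in the restriction $\chi^\circ$ of $\chi$
to~$G^\circ$. This note concerns the numbers $d_{\chi1_G}$ for $\chi$ in
$\Irr_{p'}(B_0(G))$, the set of irreducible characters of $p'$-degree in the
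principal $p$-block.
\medskip

Navarro and Tiep conjectured that the non-vanishing of $d_{\chi1_G}$ on all
irreducible characters of $p'$-degree detects self-normalising Sylow
$p$-subgroups when $p>3$ \cite{NT}, and that its non-vanishing on the whole
principal block detects $p$-nilpotency \cite{NT2}. Malle and Rizo \cite{MR}
imposed both restrictions on $\chi$ at once and obtained the following theorem,
of which we give a new proof.

\begin{thmA}[Malle--Rizo]
 Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. Suppose either that
 $G$ is $p$-solvable, or that $p>3$ and Property~$(*)$ holds for each
 non-abelian composition factor of $G$ whose order is divisible by~$p$. Then
 these three conditions are equivalent:
 \begin{enumerate}[\rm(i)]
  \item $d_{\chi1_G}\ne0$ for all $\chi\in\Irr_{p'}(B_0(G))$;
  \item $d_{\chi1_G}=1$ for all $\chi\in\Irr_{p'}(B_0(G))$;
  \item $\norm GP=P\times K$ for some subgroup $K$ of $G$.
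 \end{enumerate}
\end{thmA}

The hypothesis refers to the following condition on a non-abelian simple group
$S$ of order divisible by~$p$.

\begin{property}
 Whenever $S\le H\le\Aut(S)$ and $H/S$ is a $p$-group, some
 $\psi\in\Irr_{p'}(B_0(H))$ has $d_{\psi1_H}=0$.
\end{property}

For $p>3$ it is verified in \cite{MR} for all simple groups other than those of
Lie type in characteristic~$p$, and for some of the latter. We add nothing to
that list.
\medskip

The proof in \cite{MR} derives the $p$-solvable case from \cite[Thm~B]{NT}. It
then obtains (i)$\Rightarrow$(iii) in general by a five-step induction on $|G|$,
which uses a lemma of Murai \cite[Lemma~4.3]{Mur} and, repeatedly, the
classification-dependent results \cite[Thm~1.1]{GMN} and \cite[Thm~3.2]{NTV}.
More recently, Cabrera-Berenguer \cite{CB} constructed for $p$-solvable groups a
McKay bijection preserving $d_{\chi\vhi}$ for linear~$\vhi$. This finer result
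extends the $p$-solvable case of \cite[Thm~B]{NT}; we do not need it.

Our proof involves no induction on $|G|$ and no character correspondence. It
recognises the members of $\Irr_{p'}(B_0(G))$ by their sum over $G^\circ$, taken
modulo~$p$. This sum makes sense for reducible characters and for Brauer
characters, and it behaves well under induction and products. The $p$-solvable
case then comes down to two short counting arguments, and a single construction
shows that (i) and Property~$(*)$ force $p$-solvability. Apart from textbook
material we quote only the group-theoretic theorem of Guralnick, Malle and
Navarro \cite{GMN}. It is used once, to see that (iii) forces $p$-solvability
when $p>3$.
\medskip

\noindent
{\bf Structure of the paper.}
Section~\ref{sec:sums} contains the criterion for lying in $\Irr_{p'}(B_0(G))$.
In Section~\ref{sec:red} we first settle $p$-solvable groups
(Theorem~\ref{thm:psolv}) and then reduce Theorem~A to that case.

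\section{Sums over $p$-regular elements}   \label{sec:sums}

All congruences are taken modulo a fixed maximal ideal, containing $p$, of the
ring of algebraic integers. Let $P\in\Syl_p(G)$. Since $\bZ(P)$ is a central
Sylow $p$-subgroup of $\cent GP$, we have $\cent GP=\bZ(P)\times K$ for a
$p'$-group $K$. From now on $K$ denotes this group. It consists of the
$p$-regular elements centralising $P$ and is normal in $\norm GP$. Condition
(iii) says precisely that $\norm GP=PK$.

For an ordinary or Brauer character $\alpha$ of $G$, not necessarily
irreducible, put
$$s(\alpha):=\sum_{x\in G^\circ}\alpha(x).$$
Suppose that $K\subseteq Y\subseteq G^\circ$ and that $Y$ is stable under
conjugation by~$P$. Then $\alpha$ is constant on the $P$-orbits in $Y$, and the
orbits outside $K$ have length divisible by~$p$. Hence
\begin{equation}   \label{eq:orbit}
 \sum_{y\in Y}\alpha(y)\equiv\sum_{y\in K}\alpha(y)=|K|\,[\alpha_K,1_K].
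\end{equation}
In particular $s(\alpha)\equiv|K|\,[\alpha_K,1_K]$ and
$|G^\circ|\equiv|K|\not\equiv0$.

Part (a) of the next lemma is well known, and part (b) is a variant of Murai's
\cite[Lemma~4.3]{Mur}. We include the proof.

\begin{lem}   \label{lem:sum}
 Let $G$ be a finite group and $P\in\Syl_p(G)$.
 \begin{enumerate}[\rm(a)]
  \item A character $\chi\in\Irr(G)$ lies in $\Irr_{p'}(B_0(G))$ if and only if
   $s(\chi)\not\equiv0$.
  \item If $P\le X\le G$ and $\beta$ is a character of $X$ with
   $s(\beta)\not\equiv0$, then $\beta^G$ has a constituent in
   $\Irr_{p'}(B_0(G))$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Irreducible characters in different blocks are orthogonal on $G^\circ$ (see
\cite[Ch.~3]{Nav}), so $s(\chi)=0$ if $\chi$ is not in $B_0(G)$. If $\chi$ is in
$B_0(G)$, the central characters of $\chi$ and $1_G$ are congruent on every
class sum. Adding over the $p$-regular classes gives
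$s(\chi)\equiv\chi(1)|G^\circ|$, and $|G^\circ|\not\equiv0$.

(b) The induction formula gives $s(\beta^G)=|G:X|\,s(\beta)\not\equiv0$. Thus
$s(\chi)\not\equiv0$ for some irreducible constituent $\chi$ of $\beta^G$, and
(a) applies.
\end{proof}

\section{The reduction}   \label{sec:red}

We begin with $p$-solvable groups. The link between their decomposition numbers
and Hall $p'$-subgroups is classical and due to Fong (see \cite[Ch.~10]{Nav}).
The $p'$-degree constituents of $(1_P)^G$ were used to detect self-normalising
Sylow subgroups in \cite{NTV14}, and Brauer characters of $p'$-degree were used
for that purpose in \cite{NT10}. Both ideas reappear below, but none of these
results is needed.

\begin{thm}   \label{thm:psolv}
 If $G$ is $p$-solvable, where $p$ is any prime, then conditions {\rm(i)},
 {\rm(ii)} and {\rm(iii)} of Theorem~A are equivalent.
\end{thm}

\begin{proof}
Clearly (ii) implies (i).
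\medskip

\textit{Step 1. Condition {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.}
Let $U$ be a Hall $p'$-subgroup of $G$. Restricting $\chi^\circ$ to $U$ shows
that $d_{\chi1_G}\le[\chi_U,1_U]=[\chi,(1_U)^G]$ for all $\chi\in\Irr(G)$. As
$G=UP$ and $U\cap P=1$, the restriction of $(1_U)^G$ to $P$ is the regular
character. So for each linear character $\lambda$ of $P$,
\begin{equation}   \label{eq:one}
 \sum_{\chi\in\Irr(G)}d_{\chi1_G}\,[\chi_P,\lambda]\le1.
\end{equation}
If $\chi$ has $p'$-degree, then $\chi_P$ has a linear constituent, whence
$d_{\chi1_G}\le1$. Thus (i) implies~(ii).

Now suppose that (i) holds and (iii) fails. Choose a non-trivial
$\mu\in\Irr(\norm GP)$ with $PK$ in its kernel. Its degree divides
$|\norm GP:PK|$, so \eqref{eq:orbit}, applied in $\norm GP$, gives
$s(\mu)\equiv|K|\mu(1)\not\equiv0$. By Lemma~\ref{lem:sum}(b) some
$\chi\in\Irr_{p'}(B_0(G))$ lies over~$\mu$. Then $\chi\ne1_G$ and
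$[\chi_P,1_P]\ne0$. By (i), both $\chi$ and $1_G$ contribute positive terms to
\eqref{eq:one} for $\lambda=1_P$, which is impossible.
\medskip

\textit{Step 2. Condition {\rm(iii)} implies {\rm(i)}.}
Assume that $\norm GP=P\times K$. We claim that $p$ divides $[\vhi_K,1_K]$ for
every non-trivial $\vhi\in\IBr(G)$.

Let $V$ be a simple module in characteristic $p$ affording $\vhi$, so that
$[\vhi_K,1_K]$ is the dimension of the fixed space~$V^K$. In any quotient
$\bar G$ of $G$ we have
$\norm{\bar G}{\bar P}=\overline{\norm GP}=\bar P\times\bar K$. So to prove the
claim we may assume that $V$ is faithful. Let $L$ be a minimal normal subgroup
of $G\ne1$. Then $V^L$ is a proper submodule of $V$, hence zero. A $p$-group
would have non-zero fixed points on $V$, so $L$ is a $p'$-group by
$p$-solvability. Now $Y:=LK$ is a $p'$-subgroup normalised by $P$ with $V^Y=0$,
and \eqref{eq:orbit} yields
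$$0=\sum_{y\in Y}\vhi(y)\equiv|K|\,[\vhi_K,1_K].$$
This proves the claim.

For $\chi\in\Irr_{p'}(B_0(G))$, Lemma~\ref{lem:sum}(a), \eqref{eq:orbit} and the
claim now give
$$0\not\equiv s(\chi)\equiv|K|\sum_{\vhi\in\IBr(G)}d_{\chi\vhi}\,[\vhi_K,1_K]
  \equiv|K|\,d_{\chi1_G},$$
so $d_{\chi1_G}\ne0$.
\end{proof}

Next we bring in Property~$(*)$. As in \cite[Thm~2.6]{NT} and \cite{MR}, we
multiply conjugates of a character of one simple factor. Here this is done by
tensor induction, in an arbitrary chief factor, and we need not check that the
result is irreducible.

Recall the construction (see \cite[\S13]{CR}). Let $\psi$ be a character of
$T\le X$ and let $x_1,\ldots,x_r$ be a right transversal for $T$ in~$X$. The
module affording $\psi^X$ is a direct sum of $r$ subspaces permuted by $X$, and
$X$ also acts on their tensor product. The character $\beta$ of this action
satisfies
\begin{equation}   \label{eq:tensor}
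 \beta(n)=\prod_{i=1}^r\psi(x_inx_i^{-1})
\end{equation}
whenever $n$ lies in a normal subgroup of $X$ contained in $T$, since such an
element stabilises each of the subspaces.

\begin{prop}   \label{prop:factor}
 Suppose that $G$ has a non-abelian composition factor $S$ of order divisible
 by $p$ that satisfies Property~$(*)$. Then $d_{\chi1_G}=0$ for some
 $\chi\in\Irr_{p'}(B_0(G))$.
\end{prop}

\begin{proof}
Inflation from a quotient preserves degrees, decomposition numbers and
membership of the principal block. We may therefore assume that $G$ has a
minimal normal subgroup $N=S_1\times\cdots\times S_t$ with $S_1=S$ and all
$S_i\cong S$. Put $X:=NP$ and $T:=\norm XS$. Let $1=x_1,\ldots,x_r$ be a right
transversal for $T$ in $X$, and number the factors so that $S_i=S^{x_i}$ for
$i\le r$.

The group $H:=T/\cent TS$ embeds in $\Aut(S)$. We identify the image of $N$ in
$H$ with $S$; then $H/S$ is a $p$-group. Let $\psi\in\Irr_{p'}(B_0(H))$ be given
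by Property~$(*)$, and put $\theta:=\psi_S$. Since $H^\circ=S^\circ$,
Lemma~\ref{lem:sum}(a) gives $s(\theta)=s(\psi)\not\equiv0$. Moreover
$d_{\theta1_S}=0$. Indeed, by Clifford's theorem an irreducible Brauer character
of $H$ lying over $1_S$ comes from the $p$-group $H/S$, so is trivial, while
$d_{\psi1_H}=0$.

Inflate $\psi$ to $T$ and let $\beta$ be the tensor induced character of~$X$.
By \eqref{eq:tensor},
$$\beta_N=\theta^{x_1}\times\cdots\times\theta^{x_r}\times
  1_{S_{r+1}}\times\cdots\times1_{S_t}.$$
As $X^\circ=N^\circ=S_1^\circ\times\cdots\times S_t^\circ$, we obtain
$$s(\beta)=s(\theta)^r\,|S^\circ|^{t-r}\not\equiv0.$$
So $\beta^G$ has a constituent $\chi\in\Irr_{p'}(B_0(G))$, by
Lemma~\ref{lem:sum}(b).

Finally, $\beta_S$ is a multiple of $\theta$, so $(\beta_N)^\circ$ has no
trivial constituent. The restriction of $\beta^G$ to $N$ is a sum of
$G$-conjugates of $\beta_N$, so $(\chi_N)^\circ$ has no trivial constituent
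either. Hence $d_{\chi1_G}=0$.
\end{proof}

The last ingredient is the following part of \cite[Thm~1.1]{GMN}, which rests on
the classification of finite simple groups.

\begin{thm}[Guralnick--Malle--Navarro]   \label{thm:GMN}
 Let $G$ be a finite group, $p>3$ a prime and $P\in\Syl_p(G)$. If
 $\norm GP=P\cent GP$, then $G/\bO_{p'}(G)$ is solvable. In particular $G$ is
 $p$-solvable.
\end{thm}

This is also what one gets by combining the case $\norm GP=P$ with the inclusion
$K\le\bO_{p'}(G)$ from \cite[Thm~3.2]{NTV}, the two facts used in \cite{MR}.

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{thm:psolv} it suffices to show that, when $p>3$ and the
hypothesis on composition factors holds, each of the three conditions forces $G$
to be $p$-solvable. For (i), and hence for (ii), this follows from
Proposition~\ref{prop:factor}. For (iii) it is Theorem~\ref{thm:GMN}.
\end{proof}

We close with two remarks. First, the deduction of (ii) and (iii) from (i) used
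neither the classification nor the assumption $p>3$. It is valid at every prime
for which the non-abelian composition factors of order divisible by $p$ have
Property~$(*)$. Second, some statement like Theorem~\ref{thm:GMN} is unavoidable
in the converse. By Proposition~\ref{prop:factor}, any proof of
(iii)$\Rightarrow$(i) also proves that (iii) forces $p$-solvability for the
groups covered by Theorem~A.

\end{document}
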